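\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newenvironment{remark}{\par\medskip\noindent\textbf{Remark: }}{\par\medskip}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1: }}{\hfill$\Box$\par\medskip}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\BB{\mathbb B}
\def\PP{\mathcal P}
\def\MM{\mathcal M}
\def\AA{\mathcal A}
\def\EE{\mathcal E}
\def\DD{\mathcal D}
\def\e{\varepsilon}
\def\s{\sigma}
\def\l{\lambda}
\def\L{\Lambda}
\def\td{\tilde}

\begin{document}
\title{Continuous Spin Mean-Field models:\\ A converse for limiting kernels and\\ the exact Gibbs region of diffusing rotators}
\author{Claude}
\date{Autonomous unpublished manuscript}
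\maketitle

\begin{abstract}
K\"ulske and Opoku showed that a local transform of a mean-field model with compact spins is Gibbs when a constrained rate function has unique minimizers, and they checked this condition for rotators at short times. We replace both results by necessary and sufficient conditions.
(1) For general compact spin spaces, an empirical measure of full support is good if and only if all constrained minimizers give the same kernel, and if and only if the transformed interaction is differentiable there. Full support cannot be dropped.
(2) For rotators on $S^{q-1}$ under diffusive time-evolution we determine the Gibbs region, including its boundary, for every $q\geq2$, inverse temperature $\beta$, external field $h$ and time $t$.
(3) In zero field the model is Gibbs if and only if $\beta(1-e^{-2qt})\leq q$.
The proof of (2) and (3) uses a convex relaxation of the constrained problem and the location of the zeros of the spherical heat kernel.
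\end{abstract}

\section{Introduction}

A local transformation can destroy the Gibbs property of a measure. The cause is a phase transition in the original system, constrained to have a prescribed image. For stochastic time-evolutions on the lattice this was discovered by van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR}. For planar rotors, van Enter and Ruszel \cite{ER1,ER2} identified the hidden transition as a spin-flop.

In mean-field models one can hope to locate such transitions exactly. This has been done for Ising spins \cite{KLN,EK,FHM} and for real-valued spins performing Brownian motions \cite{HRZ}. In these cases the conditioning is a single real number. For spins on a sphere it is an arbitrary probability measure, and a proof of Gibbsianness has to deal with all of these at once.

The framework for general compact spins is due to K\"ulske and Opoku \cite{KO}. Their main result, Theorem 3.11 there, gives the limiting conditional distribution at an empirical measure $\nu'$ under the hypothesis that a constrained rate function $J_{\nu'}$ has only one global minimizer. They verify the hypothesis by a contraction argument. For rotators on $S^{q-1}$ in zero field this works when
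\begin{equation}\label{old}
4\sqrt2\,q\beta e^{\beta}\bigl(1-e^{-(q-1)t}\bigr)^{1/2}<1,
\end{equation}
which at low temperature means times of order $\beta^{-2}e^{-2\beta}$. Loss and recovery of Gibbsianness for planar mean-field rotators in a field are treated by van Enter, K\"ulske, Opoku and Ruszel \cite[Section 3.3]{EKOR}. To our knowledge the boundary of the Gibbs region has not been determined for any $q\geq 2$.

Is the uniqueness hypothesis necessary? Kraaij, Redig and van Zuijlen \cite{KRZ} state the conjecture that, for a wide class of models, Gibbsianness, uniqueness of optimal histories and differentiability of the rate function are equivalent. They prove the equivalence of the last two properties for a class of one-dimensional problems. The link with Gibbsianness was known in the particular models mentioned above; see also \cite{Z} for conditional large deviations on finite state spaces.

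After fixing the setting in Section \ref{s2}, we answer this question for site-wise independent transformations in Section \ref{s3}. Theorem \ref{general} describes the limit points of the conditional distributions with no uniqueness hypothesis. It proves the three-fold equivalence at every empirical measure of full support, once minimizers with the same kernel are identified. It also shows that a limiting kernel, whenever it exists, comes from a single minimizer.

Section \ref{s4} contains our main result, Theorem \ref{main}. The time-evolved rotator model is Gibbs exactly when $\beta\leq\beta_c(t,h)$, where $\beta_c$ is the minimum of an explicit function of one real variable. In zero field
\[
\beta_c(t,0)=\frac{q}{1-e^{-2qt}},
\]
so that for $\beta>q$ the Gibbs property is lost just after the time $-\frac1{2q}\log(1-q/\beta)$. This time is asymptotic to $1/(2\beta)$, to be compared with \eqref{old}.

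The proof starts from the observation that the single-site free energy in a field $y$, given the evolved spin $\eta$, is a \emph{concave} function of the pair $(y\cdot\eta,|y|^2/2)$. Treating $|y|^2/2$ as an independent variable therefore makes the constrained problem convex. We then show that measures carried by two antipodal points are the first for which this relaxation fails to be exact.

Some of the tools are borrowed. Relaxing a quadratic constraint in this way is familiar in optimization \cite{BT}. The variance bound behind the concavity is a case of the weighted Steklov inequality of Deng, Du, Mao and Zhao \cite{DDMZ}, which builds on work of Xia and Xiong \cite{XX}; see also the related inequalities of Nguyen \cite{N}. Following the zeros of a function along a heat flow is a classical method \cite{CSV}, as are the sign-change arguments of total positivity \cite{Ka}. We include proofs of what we need from these sources.

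Consequences and a counterexample are given in Section \ref{s5}. Two proofs concerning the heat semigroup are placed in the Appendix.

\section{Generalities on Mean-Field Models}\label{s2}

\subsection{Set-up}
Let $S$ and $S'$ be compact metric spaces, the initial and the transformed spin space. Spaces of probability measures carry the weak topology. We write $\nu[f]$ for integrals, $H(\cdot|\cdot)$ for relative entropy and $L_N(\s)=\frac1N\sum_{i=1}^N\delta_{\s_i}$.

\begin{defn}
An interaction is a map $\Phi:\PP(S)\to\R$ for which there is a continuous function $\Phi^{(1)}:\PP(S)\times S\to\R$ with
\begin{equation}\label{C1}
\Phi(\nu_1)-\Phi(\nu_0)=\int_0^1(\nu_1-\nu_0)\bigl[\Phi^{(1)}((1-r)\nu_0+r\nu_1,\cdot)\bigr]\,dr
\end{equation}
for all $\nu_0,\nu_1\in\PP(S)$.
\end{defn}
Such a $\Phi$ is continuous. Given an a priori measure $\alpha$, the initial model in volume $N$ is proportional to $e^{-N\Phi(L_N(\s))}\alpha^{\otimes N}(d\s)$.

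\subsection{Local transforms and good measures}
A local transformation is described by a joint single-site law $\alpha'(d\eta)K(d\s|\eta)$ with marginal $\alpha$ on $S$. We assume that $\alpha'$ has full support and that $\eta\mapsto K(\cdot|\eta)$ is weakly continuous. This includes continuous transition densities and all coarse-grainings with finitely many classes. The transformed model is proportional to $Z_N(\eta)\,\alpha'^{\otimes N}(d\eta)$, where
\[
Z_N(\eta_1,\dots,\eta_N)=\int e^{-N\Phi(L_N(\s))}\prod_{i=1}^NK(d\s_i|\eta_i).
\]
Given the other spins $\eta\in S'^{N-1}$, the first spin has the $\alpha'$-density
\[
g_N(\zeta|\eta)=Z_N(\zeta,\eta)\Big/\int Z_N(\zeta',\eta)\,\alpha'(d\zeta').
\]

\begin{defn}\label{good}
A sequence $\eta^N\in S'^{N-1}$ \emph{approximates} $\nu'\in\PP(S')$ if $L_{N-1}(\eta^N)\to\nu'$. The measure $\nu'$ is \emph{good} if $g_N(\cdot|\eta^N)\alpha'$ converges weakly for every such sequence, and \emph{bad} otherwise. The transformed model is \emph{Gibbs} if all $\nu'$ are good.
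\end{defn}

This is the sequential notion of \cite{HRZ,KRZ}. Interlacing two sequences shows that the limit depends only on $\nu'$. If all measures are good, a diagonal argument shows that the limit is continuous in $\nu'$, as required in \cite[Definition 2.2]{KO}. The bad measures constructed in Section \ref{s4} are bad according to that definition too.

\subsection{A fact from Large Deviations Theory}
\begin{fact}[{\cite[Theorem 3.5]{DG}}]\label{DGfact}
Let $(P_\eta)_{\eta\in S'}$ be a weakly continuous family of probability measures on a Polish space, and let $\eta^N\in S'^N$ satisfy $L_N(\eta^N)\to\nu'$. The empirical measure of independent variables with laws $P_{\eta^N_1},\dots,P_{\eta^N_N}$ satisfies a large deviation principle with speed $N$ and rate function
\[
I(\td\nu)=\sup_{F\in C_b}\Bigl\{\td\nu[F]-\int\log P_\eta[e^F]\,\nu'(d\eta)\Bigr\}.
\]
\end{fact}
We use this with $P_\eta=K(\cdot|\eta)\otimes\delta_\eta$. Write $\nu'K=\nu'(d\eta)K(d\s|\eta)$, and let $M_{\nu'}$ be the set of probability measures on $S\times S'$ with second marginal $\nu'$. Test functions of $\eta$ alone show that $I=\infty$ outside $M_{\nu'}$. On $M_{\nu'}$ we have $I=H(\cdot|\nu'K)$. Indeed, the entropy inequality for each fixed $\eta$ gives ``$\leq$'', while Jensen's inequality and the variational formula for $H$ give ``$\geq$''.

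\section{Two-layer Models and a Characterization of Good Measures}\label{s3}

Let $\pi_1$ denote the marginal on $S$. The constrained rate function and the transformed interaction are
\[
J_{\nu'}(\td\nu)=H(\td\nu|\nu'K)+\Phi(\pi_1\td\nu)\quad(\td\nu\in M_{\nu'}),\qquad \Phi_K(\nu')=\min_{M_{\nu'}}J_{\nu'}.
\]
Up to a constant, the rate function of the transformed model is $H(\cdot|\alpha')+\Phi_K$. By Fact \ref{DGfact} and Varadhan's lemma,
\begin{equation}\label{free}
-\tfrac1N\log Z_N(\eta^N)\to\Phi_K(\nu')\qquad\text{whenever }L_N(\eta^N)\to\nu'.
\end{equation}
Let $\MM(\nu')$ be the non-empty compact set of first marginals of the global minimizers of $J_{\nu'}$. For $\nu\in\PP(S)$ put
\begin{gather*}
u_\nu(\eta)=\log\int e^{-\Phi^{(1)}(\nu,\s)}K(d\s|\eta),\qquad \gamma_\nu=\frac{e^{u_\nu}\alpha'}{\alpha'[e^{u_\nu}]},\\
K_\nu(d\s|\eta)=e^{-\Phi^{(1)}(\nu,\s)-u_\nu(\eta)}K(d\s|\eta).
\end{gather*}
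The function $u_\nu(\eta)$ is jointly continuous, and $\gamma_\nu$ is the kernel found in \cite[Theorem 3.11]{KO}. We first recall the mean-field equation \cite[Theorem 3.3]{KO}, with a proof in our setting.

\begin{lem}\label{mfe}
A minimizer $\td\nu$ of $J_{\nu'}$ with first marginal $\nu$ equals $\nu'K_\nu$.
\end{lem}
\begin{proof}
Put $\td\nu^\circ=\nu'K_\nu$. By convexity of the entropy, the derivative of $J_{\nu'}$ at $\td\nu$ in the direction $\td\nu^\circ-\td\nu$ is at most
\[
H(\td\nu^\circ|\nu'K)-H(\td\nu|\nu'K)+(\td\nu^\circ-\td\nu)[\Phi^{(1)}(\nu,\cdot)]=-H(\td\nu|\td\nu^\circ).
\]
This derivative is non-negative, so $\td\nu=\td\nu^\circ$.
\end{proof}

We call $\Phi_K$ \emph{differentiable} at $\nu'$ if there is $u\in C(S')$ such that, for every $\rho\in\PP(S')$,
\begin{equation}\label{diff}
\Phi_K\bigl((1-\e)\nu'+\e\rho\bigr)=\Phi_K(\nu')-\e(\rho-\nu')[u]+o(\e)\qquad(\e\downarrow0).
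\end{equation}

\begin{thm}\label{general}
Let $\nu'\in\PP(S')$.

\noindent I) Let $\eta^N$ approximate $\nu'$. Every subsequence has a further subsequence along which $g_N(\cdot|\eta^N)$ converges uniformly to a multiple of $\int e^{u_\nu}Q(d\nu)$, for some probability measure $Q$ on $\MM(\nu')$.

\noindent II) Consider the statements
\begin{itemize}
\item[(a)] $\gamma_\nu$ is the same for all $\nu\in\MM(\nu')$;
\item[(b)] $\nu'$ is good;
\item[(c)] $\Phi_K$ is differentiable at $\nu'$.
\end{itemize}
Then (a)$\Rightarrow$(b)$\Rightarrow$(c). If $\nu'$ has full support, all three are equivalent.

\noindent III) If $\nu'$ is good, its limiting kernel is $\gamma_{\nu^*}$ for some $\nu^*\in\MM(\nu')$, and
\[
u_\nu-\nu'[u_\nu]\leq u_{\nu^*}-\nu'[u_{\nu^*}]\qquad\text{for all }\nu\in\MM(\nu').
\]
\end{thm}

\begin{remark}
\textbf{1.} Suppose that $f\mapsto K(f|\cdot)$ is injective on $C(S)$, as it is for the heat kernel. Then $\gamma_\nu$ determines $\Phi^{(1)}(\nu,\cdot)$ up to a constant, hence it determines $K_\nu$. By Lemma \ref{mfe}, (a) then says that the minimizer is unique.

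\textbf{2.} Without full support (b) does not imply (a); see Section \ref{counter}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{general}]
I) Let $L$ be the empirical measure of $\s_2,\dots,\s_N$. Since $L_N(\s)=L+\frac1N(\delta_{\s_1}-L)$, formula \eqref{C1} gives, uniformly in $\s$,
\[
N\Phi(L_N(\s))=N\Phi(L)+\Phi^{(1)}(L,\s_1)-L[\Phi^{(1)}(L,\cdot)]+o(1).
\]
Integrating over $\s_1$ we get, uniformly in $\zeta$,
\begin{equation}\label{rep}
Z_N(\zeta,\eta^N)=C_N\,e^{o(1)}\int e^{u_\nu(\zeta)}Q_N(d\nu).
\end{equation}
Here $C_N$ does not depend on $\zeta$, and $Q_N$ is the law of $L$ under the probability measure proportional to
\[
e^{-N\Phi(L)+L[\Phi^{(1)}(L,\cdot)]}\prod_{i\geq2}K(d\s_i|\eta^N_i).
\]
The exponent is $-(N-1)\Phi(L)+O(1)$. By Fact \ref{DGfact}, every limit point of $Q_N$ is carried by $\MM(\nu')$. The functions $e^{u_\nu}$ are equicontinuous, so I) follows.

II) Part I) gives (a)$\Rightarrow$(b). Assume (b). By I), the densities converge uniformly to a positive continuous function $e^u$. Hence for each $\delta>0$ there are $N_0$ and a neighborhood $U$ of $\nu'$ such that
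\begin{equation}\label{ratio}
\Bigl|\log\frac{Z_N(\zeta,\eta)}{Z_N(\zeta',\eta)}-u(\zeta)+u(\zeta')\Bigr|\leq\delta
\end{equation}
for all $\zeta,\zeta'$, whenever $N\geq N_0$ and $L_{N-1}(\eta)\in U$. Otherwise a sequence of counterexamples could be completed to a sequence approximating $\nu'$.

Fix $\rho$ and a small $\e>0$, and put $\nu'_\e=(1-\e)\nu'+\e\rho$. Take configurations of $N$ spins in which the first $\lfloor\e N\rfloor$ spins and the remaining spins both have empirical measure tending to $\nu'$. Replace the first $\lfloor\e N\rfloor$ spins, one at a time, by spins whose empirical measure tends to $\rho$. For small $\e$ and large $N$ all intermediate conditionings lie in $U$. Since $Z_N$ is symmetric, we may sum \eqref{ratio} over these steps. With \eqref{free} this gives
\[
\bigl|\Phi_K(\nu'_\e)-\Phi_K(\nu')+\e(\rho-\nu')[u]\bigr|\leq\delta\e .
\]
Thus (c) holds with this $u$.

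Now assume (c), and let $\nu\in\MM(\nu')$. The trial measure $\nu'_\e K_\nu$ has a first marginal $\nu_\e$ which is affine in $\e$, and $\nu_0=\nu$ by Lemma \ref{mfe}. Therefore
\begin{align*}
\Phi_K(\nu'_\e)&\leq\Phi(\nu_\e)-\nu_\e[\Phi^{(1)}(\nu,\cdot)]-\nu'_\e[u_\nu]\\
&=\Phi_K(\nu')-\e(\rho-\nu')[u_\nu]+o(\e).
\end{align*}
Comparing with \eqref{diff} for point masses $\rho$, we obtain
\begin{equation}\label{dom}
\bar u_\nu:=u_\nu-\nu'[u_\nu]\leq\bar u:=u-\nu'[u].
\end{equation}
Both sides are continuous and have $\nu'$-mean zero, so they agree on the support of $\nu'$. If the support is $S'$, this is (a).

III) By I), $e^{\bar u}=\int e^{\bar u_\nu}\td Q(d\nu)$ for a finite measure $\td Q$ on $\MM(\nu')$. Evaluating at a point of the support of $\nu'$ shows that $\td Q$ has mass one. Then \eqref{dom} forces $\bar u_\nu=\bar u$ for $\td Q$-almost every $\nu$. Any such $\nu$ serves as $\nu^*$.
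\end{proof}

\section{Gibbsianness of Diffusing Rotators and a Convex Relaxation}\label{s4}

From now on $S=S'=S^{q-1}$ with $q\geq2$, and $\alpha=\alpha'$ is the uniform distribution. For $\beta>0$, $h\in\R^q$ and $t>0$ we take
\[
\Phi(\nu)=-\frac\beta2\bigl|\nu[\s]\bigr|^2-h\cdot\nu[\s],\qquad K(d\s|\eta)=k_t(\s\cdot\eta)\,\alpha(d\s),
\]
where $k_t$ is the kernel of $e^{t\Delta}$ and $\Delta$ is the Laplace--Beltrami operator. One coordinate $z$ of a uniform spin has the law $\alpha_1(dz)\propto(1-z^2)^{(q-3)/2}dz$. On functions of $z$ the operator $\Delta$ acts as
\[
\AA=(1-z^2)\partial_z^2-(q-1)z\partial_z,
\]
and we write $P_t=e^{t\AA}$. The following lemma is proved in the Appendix.

\begin{lem}\label{zeros}
For $t,\l>0$, each of the functions $k_t$ and $P_t(e^{\l z})$ is a non-empty product $C\prod_j(1+z/b_j)$ with $C>0$, $b_j>1$ and $\sum_j1/b_j<\infty$. Moreover, $\AA k_t/k_t$ is convex and non-increasing on $[-1,1]$.
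\end{lem}
In particular
\begin{equation}\label{p}
p(z):=\frac{k_t'(z)}{k_t(z)}=\sum_j\frac1{z+b_j}
\end{equation}
is positive, strictly decreasing and convex on $[-1,1]$.

\subsection{The phase diagram}
For $\l\in\R$ let $\E_\l$ be the expectation under the probability measure proportional to $(1-z^2)k_t(z)e^{\l z}\alpha_1(dz)$. Define
\[
B(\l)=\E_\l\Bigl[\frac{q-1}{1-z^2}\Bigr],\qquad R(\l)=\E_\l[p],\qquad h^*_t=p(-1).
\]
Then $B(\l)\to\infty$ as $\l\to\pm\infty$. Since $R'$ is the covariance of $z$ and $p$, we have $R'<0$, and $R$ decreases from $h_t^*$ to $p(1)>0$. For $\l\geq0$ put
\begin{equation}\label{weights}
w_\pm=\frac{R(\mp\l)\mp|h|}{R(\l)+R(-\l)},\qquad\hat\beta(\l)=w_+B(\l)+w_-B(-\l).
\end{equation}
The weights are the solution of
\begin{equation}\label{balance}
w_++w_-=1,\qquad w_+R(\l)-w_-R(-\l)=-|h|.
\end{equation}
They are non-negative exactly when $R(-\l)\geq|h|$. If $|h|<h_t^*$ this condition defines a half-line $[\l_0,\infty)\subset[0,\infty)$, and we set
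\begin{equation}\label{betac}
\beta_c(t,h)=\min_{\l\geq\l_0}\hat\beta(\l).
\end{equation}
If $|h|\geq h^*_t$ we set $\beta_c(t,h)=\infty$.

\begin{thm}\label{main}
The time-evolved rotator model is Gibbs if and only if $\beta\leq\beta_c(t,h)$. More precisely:

\noindent I) If $\beta\leq\beta_c(t,h)$, then $J_{\nu'}$ has a unique global minimizer for every $\nu'$.

\noindent II) If $\beta>\beta_c(t,h)$ and $e$ is a unit vector with $h=|h|e$, there is a bad measure carried by $\{e,-e\}$.

\noindent III) $\beta_c(t,0)=q/(1-e^{-2qt})$.
\end{thm}

\subsection{Concavity of the single-site free energy}
For $y\in\R^q$ and $\eta\in S^{q-1}$ write
\[
\L(a,s)=\log\int e^{y\cdot\s}k_t(\s\cdot\eta)\,\alpha(d\s),\qquad a=y\cdot\eta,\quad s=|y|^2/2.
\]
The pair $(a,s)$ ranges over the convex set $\Pi=\{2s\geq a^2\}$. The average of $e^{y\cdot\s}$ over the slice $\s\cdot\eta=z$ is $e^{az}$ times an entire function of $(1-z^2)(2s-a^2)$. Hence $\L$ is well defined and smooth up to the boundary of $\Pi$. Set
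\[
G=\partial_a\L,\qquad v=\partial_s\L .
\]

Let $\BB$ be the closed unit ball and $W(x)=\log k_t(x\cdot\eta)+y\cdot x$. By \eqref{p}, $W$ is concave on $\BB$. Below, integrals over $\BB$ and $S$ refer to volume and surface measure. The chain rule and the divergence theorem give
\[
G\eta+vy=\nabla_y\L=\frac{\int_Sx\,e^W}{\int_Se^W}=\frac{\int_\BB\bigl(p(x\cdot\eta)\eta+y\bigr)e^W}{\int_Se^W}.
\]
Comparing coefficients when $y$ and $\eta$ are independent, and using continuity otherwise, we find
\begin{equation}\label{vG}
v=\frac{\int_\BB e^W}{\int_Se^W},\qquad G=\frac{\int_\BB p(x\cdot\eta)e^W}{\int_Se^W},\qquad 0<G<h_t^*\,v .
\end{equation}
On the boundary of $\Pi$ we have $y=\l\eta$ with $\l\in\R$. Slicing the ball then gives
\begin{equation}\label{axis}
v(\l,\l^2/2)=1/B(\l),\qquad G(\l,\l^2/2)=R(\l)/B(\l).
\end{equation}

\begin{prop}\label{concave}
The Hessian of $\L$ is negative definite in the interior of $\Pi$.
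\end{prop}
\begin{proof}
Let $y$ and $\eta$ be linearly independent, and let $\xi\in\R^q$ be such that $\hat\xi=(\xi\cdot\eta,\xi\cdot y)\neq0$. Every non-zero vector of $\R^2$ arises as such a $\hat\xi$. Let $f(x)=\xi\cdot x-{\rm const}$ with $\int_Sfe^W=0$, and put $I=\int_Sf^2e^W$. Differentiating twice in $y$ gives
\[
\frac{I}{\int_Se^W}=v|\xi|^2+D^2\L(\hat\xi,\hat\xi).
\]
By \eqref{vG} we have to show that $I<|\xi|^2\int_\BB e^W$.

Let $\phi$ be a smooth solution of the Neumann problem ${\rm div}(e^W\nabla\phi)=0$ in $\BB$, $x\cdot\nabla\phi=f$ on $S$. Green's formula gives
\begin{equation}\label{green}
\int_\BB\xi\cdot\nabla\phi\,e^W=I=\int_\BB\nabla(x\cdot\nabla\phi)\cdot\nabla\phi\,e^W .
\end{equation}
By Bochner's identity and the concavity of $W$,
\[
{\rm div}\bigl(e^W\nabla\tfrac12|\nabla\phi|^2\bigr)=e^W\bigl(\|D^2\phi\|^2-D^2W(\nabla\phi,\nabla\phi)\bigr)\geq0 .
\]
As in \cite{XX,DDMZ}, multiply by $(1-|x|^2)/2$ and integrate by parts. With \eqref{green} this gives
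\[
0\leq\int_\BB D^2\phi(x,\nabla\phi)\,e^W=I-\int_\BB|\nabla\phi|^2e^W .
\]
Consequently
\[
0\leq\int_\BB|\nabla\phi-\xi|^2e^W\leq|\xi|^2\int_\BB e^W-I .
\]
If the right-hand side vanished, then $\nabla\phi=\xi$. The equation for $\phi$ would give $(\xi\cdot\eta)p+\xi\cdot y\equiv0$, which is impossible because $p$ is not constant and $\hat\xi\neq0$.
\end{proof}

\subsection{Comparison with antipodal conditionings}
We need three inequalities on the boundary of $\Pi$ and one along its horizontal chords.

\begin{lem}\label{bdry}
(i) $B(\l)>B(-\l)$ for $\l>0$.

\noindent(ii) There is $\kappa_0\geq0$ such that $1+\kappa_0\l R(\l)<B(\l)/B(0)$ for all $\l\neq0$.

\noindent(iii) For every $\mu\in\R$ there is $c\in\R$ such that $B(\l)\geq B(\mu)+c\,(R(\l)-R(\mu))$ for all $\l$.
\end{lem}
\begin{proof}
(i) The number $1/B(\l)$ is the mean of $(1-z^2)/(q-1)$ under the probability measure proportional to $k_te^{\l z}\alpha_1$. Put $\chi(z)=\frac12\log(k_t(z)/k_t(-z))$, which is odd and strictly increasing. The ratio of the densities of $|z|$ for the parameters $\l$ and $-\l$ is proportional to
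\[
\frac{1+\tanh\chi(z)\tanh\l z}{1-\tanh\chi(z)\tanh\l z}.
\]
This is strictly increasing on $[0,1]$, and (i) follows.

For the other parts we use the following observation. Let $\varrho$ have a positive density on $(-1,1)$. Let $\psi\in L^1(\varrho)$ be a strictly convex function of a continuous, strictly monotone function of $z$. Put $F(\l)=\int e^{\l z}\psi\,d\varrho$. Then
\begin{equation}\label{sign}
F(0)=F'(0)=0\quad\Longrightarrow\quad F(\l)>0\ \text{ for }\l\neq0 .
\end{equation}
Indeed, $\psi$ is orthogonal to all affine functions, so it changes sign at least twice. It therefore has exactly two zeros and the sign pattern $+,-,+$. Subtract from $e^{\l z}$ its affine interpolant at these zeros. The integral is unchanged, and the difference has the same sign as $\psi$.

(ii) Let $\kappa_0=B'(0)/(B(0)R(0))$, which is non-negative by (i). The function $B(\l)/B(0)-1-\kappa_0\l R(\l)$ has a double zero at $0$. Multiply it by $\int(1-z^2)k_te^{\l z}d\alpha_1$, and use
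\[
\l\int(1-z^2)k_t'\,e^{\l z}d\alpha_1=-\int e^{\l z}\AA k_t\,d\alpha_1 .
\]
The result is
\[
\int e^{\l z}\Bigl(\frac{q-1}{B(0)}-1+z^2+\kappa_0\frac{\AA k_t}{k_t}\Bigr)k_t\,d\alpha_1 .
\]
The bracket is strictly convex by Lemma \ref{zeros}, so \eqref{sign} applies.

(iii) Let $c=B'(\mu)/R'(\mu)$ and
\[
\psi=\frac{q-1}{1-z^2}-B(\mu)-c\,(p-R(\mu)).
\]
Then $\l\mapsto\E_\l[\psi]$ has a double zero at $\mu$. By \eqref{sign} it suffices to show that $\frac2{1-z^2}=\frac1{1-z}+\frac1{1+z}$ is a strictly convex function of $p$. Since $p$ is convex and decreasing in $z$, the inverse function $z(p)$ is convex. So $1/(1-z)$ is strictly convex in $p$. In the variable $r=1/(1+z)$, formula \eqref{p} reads $p=\sum_jr/(1+(b_j-1)r)$, which is concave and increasing. So $r$ is convex in $p$.
\end{proof}

\begin{prop}\label{chord}
Let $\l>0$ and $s=\l^2/2$. On $[-\l,\l]$ the function $a\mapsto aG(a,s)$ is strictly increasing, and $v(a,s)$ is a convex function of $aG(a,s)$.
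\end{prop}
The proof is in the Appendix. A convex function lies below its chord, and this chord has negative slope by \eqref{axis} and Lemma \ref{bdry}(i). Hence there are $\kappa,\theta>0$, depending on $\l$, such that for $|a|\leq\l$
\begin{equation}\label{chordineq}
v(a,s)+\kappa\,aG(a,s)\leq\theta,\qquad v(a,s)\leq1/B(-\l).
\end{equation}
The first inequality is an equality at $a=\pm\l$, that is, $1\pm\kappa\l R(\pm\l)=\theta B(\pm\l)$. Combining these two equalities with the weights \eqref{balance} gives
\begin{equation}\label{thetab}
\theta\,\hat\beta(\l)=1-\kappa\l|h| .
\end{equation}

\subsection{The relaxed problem and the proof of Theorem \ref{main}}
Insert the identity
\[
-\frac\beta2|m|^2-h\cdot m=\min_{y\in\R^q}\Bigl\{\frac{|y-h|^2}{2\beta}-y\cdot m\Bigr\}
\]
into $J_{\nu'}$. For fixed $y$, the minimum of $H(\td\nu|\nu'K)-y\cdot\td\nu[\s]$ over $M_{\nu'}$ is $-\int\L\,d\nu'$, and it is attained at a single measure. So the map $\td\nu\mapsto y=\beta\td\nu[\s]+h$ is a bijection from the minimizers of $J_{\nu'}$ to the minimizers of
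\[
\Psi_{\nu'}(y)=\frac{|y-h|^2}{2\beta}-\int\L(y\cdot\eta,|y|^2/2)\,\nu'(d\eta).
\]
The kernel belonging to $y$ is $\gamma_y(d\eta)\propto e^{\L(y\cdot\eta,|y|^2/2)}\alpha(d\eta)$.

On the convex set $\DD=\{(y,s)\in\R^q\times\R:2s\geq|y|^2\}$ define
\[
\td\Psi_{\nu'}(y,s)=\frac{s-h\cdot y}{\beta}-\int\L(y\cdot\eta,s)\,\nu'(d\eta).
\]
On $\partial\DD$ this is $\Psi_{\nu'}$ up to a constant. It is convex by Proposition \ref{concave}, and it attains its minimum because $\L(a,s)\leq\sqrt{2s}$. An interior point of $\DD$ is a minimizer exactly when
\begin{equation}\label{crit}
\int v(y\cdot\eta,s)\,\nu'(d\eta)=\frac1\beta,\qquad\int G(y\cdot\eta,s)\,\eta\,\nu'(d\eta)=-\frac h\beta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with III). For $h=0$ we have $\l_0=0$ and $\hat\beta(0)=B(0)$. Averaging Lemma \ref{bdry}(ii) at $\pm\l$ with the weights \eqref{balance} gives
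\begin{equation}\label{zerofield}
\hat\beta(\l)>B(0)\qquad\text{for }\l>0 .
\end{equation}
So $\beta_c(t,0)=B(0)$. From $\AA z^2=2-2qz^2$ we get $\int z^2k_t\,d\alpha_1=\frac1q+\frac{q-1}qe^{-2qt}$. Therefore $1/B(0)=(1-e^{-2qt})/q$.

\medskip
I) We claim that if \eqref{crit} holds at an interior point $(y,s)$ of $\DD$, then $\beta>\beta_c(t,h)$. Put $\l=\sqrt{2s}$, so that $\l>|y|$. By \eqref{vG} and \eqref{crit},
\begin{equation}\label{Gbound}
|h|\leq\beta\int G\,d\nu'<h_t^* ,
\end{equation}
so $\l_0$ is defined. We distinguish two cases.

\emph{Case 1: $\l\geq\l_0$.} Integrate the first inequality of \eqref{chordineq}, with $a=y\cdot\eta$, against $\nu'$. By \eqref{crit} and \eqref{thetab},
\[
\theta\beta\geq1-\kappa\,y\cdot h\geq1-\kappa\l|h|=\theta\hat\beta(\l).
\]
If $h\neq0$ the second inequality is strict, and $\beta>\hat\beta(\l)\geq\beta_c$. If $h=0$, then $\beta\geq\hat\beta(\l)>\beta_c$ by \eqref{zerofield}.

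\emph{Case 2: $\l<\l_0$.} Here $R(-\l)<R(-\l_0)=|h|$, and $\beta_c\leq\hat\beta(\l_0)=B(-\l_0)$. Take $c$ from Lemma \ref{bdry}(iii) with $\mu=-\l_0$.

If $c<0$, the second inequality of \eqref{chordineq} and \eqref{crit} give
\[
\beta\geq B(-\l)\geq B(-\l_0)+c\,(R(-\l)-|h|)>B(-\l_0).
\]

If $c\geq0$, put $d=B(-\l_0)-c|h|$. By Lemma \ref{bdry}(iii) and \eqref{axis}, $cG+dv\leq1$ on $\partial\Pi$. A ray from an interior point of $\Pi$ in the direction $-(c,d)$ reaches $\partial\Pi$, because either $c>0$, or $c=0$ and $d>0$. Along this ray $cG+dv$ increases strictly, by Proposition \ref{concave}. Hence $cG+dv<1$ in the interior of $\Pi$, which contains all the points $(y\cdot\eta,s)$. Integrating against $\nu'$ and using \eqref{crit} and \eqref{Gbound}, we get
\[
\beta>c|h|+d=B(-\l_0).
\]
This proves the claim.

Now let $\beta\leq\beta_c(t,h)$. By the claim, the non-empty convex set of minimizers of $\td\Psi_{\nu'}$ lies in the paraboloid $\partial\DD$. The paraboloid contains no segment, so this set is one point. It follows that $\Psi_{\nu'}$ and $J_{\nu'}$ have unique minimizers. By Theorem \ref{general} every $\nu'$ is good.

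\medskip
II) Since $\hat\beta$ is continuous and tends to infinity, there are $\l_2>\l_1>\l_0$ with $\hat\beta(\l_1)<\beta<\hat\beta(\l_2)$. For $0<\tau<1$ let $B_\pm$ and $R_\pm$ be the values of $1/v$ and $G/v$ at $(\pm\tau\l,\l^2/2)$. Define $w^\tau_\pm$ and $\hat\beta^\tau(\l)$ by \eqref{weights}, with $B_\pm,R_\pm$ in place of $B(\pm\l),R(\pm\l)$. As $\tau\uparrow1$ these converge to $w_\pm$ and $\hat\beta(\l)$, uniformly on $[\l_1,\l_2]$.

We can therefore fix $\tau<1$ and, by the intermediate value theorem, $\l\in[\l_1,\l_2]$ such that $w_\pm^\tau>0$ and $\hat\beta^\tau(\l)=\beta$. Then
\[
\nu'=\beta^{-1}\bigl(w_+^\tau B_+\,\delta_e+w_-^\tau B_-\,\delta_{-e}\bigr)
\]
is a probability measure, and \eqref{crit} holds at the interior point $(\tau\l e,\l^2/2)$.

For this $\nu'$ the function $\td\Psi_{\nu'}$ depends only on $(y\cdot e,s)$. By Proposition \ref{concave} it has a unique minimizer in these two variables. So the set of minimizers of $\Psi_{\nu'}$ is
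\[
Y=\{y:\ |y|=\l,\ y\cdot e=\tau\l\}.
\]

Let $\zeta\perp e$ be a unit vector and $\nu'_\e=(1-\e)\nu'+\e\delta_\zeta$. We have $\Psi_{\nu'_\e}=(1-\e)\Psi_{\nu'}+\e\Psi_{\delta_\zeta}$, and its minimizers satisfy $|y-h|\leq\beta$. As $\e\downarrow0$, they can accumulate only at minimizers of $\Psi_{\delta_\zeta}$ on $Y$. Since $G>0$, there is just one of these, namely
\[
y_\zeta=\tau\l e+\l\sqrt{1-\tau^2}\,\zeta .
\]
By Theorem \ref{general} I), all limit points of the conditional distributions at $\nu'_\e$ tend to $\gamma_{y_\zeta}$ as $\e\downarrow0$. A diagonal argument gives a sequence approximating $\nu'$ whose conditional distributions converge to $\gamma_{y_\zeta}$.

The same is true for $-\zeta$. The density of $\gamma_y$ has its only maximum at $y/|y|$, so $\gamma_{y_\zeta}\neq\gamma_{y_{-\zeta}}$. Thus $\nu'$ is bad, and no version of the limiting kernel is continuous at $\nu'$.
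\end{proof}

\section{Examples}\label{s5}

\subsection{The transition time in zero field}
Theorem \ref{main} immediately gives the sharp form of \eqref{old}.
\begin{cor}
Let $h=0$. If $\beta\leq q$, the time-evolved model is Gibbs at all times. If $\beta>q$, it is Gibbs exactly for
\[
t\leq-\frac1{2q}\log\Bigl(1-\frac q\beta\Bigr).
\]
\end{cor}
This formula holds at all temperatures. For Ising spins, in contrast, the expression for the transition time changes at $\beta=3/2$ \cite{KLN}.

\subsection{Recovery and loss in an external field}
\begin{cor}
(i) At time $t$ the model is Gibbs for all $\beta$ if and only if $|h|\geq h_t^*$. The threshold $h_t^*$ is non-increasing in $t$ and tends to $0$ as $t\to\infty$. For $q=2$,
\[
h_t^*=\sum_{j\geq1}\frac1{\cosh((2j-1)t)-1}.
\]
(ii) The model is Gibbs for all $t$ and all $h$ if and only if $\beta\leq q-1$.
\end{cor}
\begin{proof}
(i) The first statement says that $\beta_c(t,h)=\infty$. By Lemma \ref{zeros} we have $\partial_tp=(\AA k_t/k_t)'\leq0$, and $k_t\to1$ in $C^1$ as $t\to\infty$. For $q=2$, Jacobi's triple product gives $b_j=\cosh((2j-1)t)$ in \eqref{p}.

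(ii) Since $B>q-1$, we always have $\beta_c\geq q-1$. For the converse we use Varadhan's formula \cite{V}: $-4t\log k_t(\cos\vartheta)\to\vartheta^2$ as $t\downarrow0$, uniformly in $\vartheta\in[0,\pi]$. Take $\l=\pi/(4t)$. The function $\vartheta^2+\pi\cos\vartheta$ has its only minimum at $\pi/2$. So the probability measure proportional to $k_te^{-\l z}\alpha_1$ concentrates at $z=0$, and $B(-\l)\to q-1$. With $|h|=R(-\l)$ we have $\beta_c(t,h)\leq\hat\beta(\l)=B(-\l)$.
\end{proof}

\begin{remark}
\textbf{1.} For $q-1<\beta\leq q$ the zero-field model is Gibbs forever, but a suitable field makes it non-Gibbs at some times.

\textbf{2.} Formula \eqref{betac} decides Gibbsianness at each parameter value. We have not proved that, for fixed $\beta$ and $h\neq0$, the non-Gibbsian times form a single interval. Nor do we list all bad measures.
\end{remark}

\subsection{A good measure with two different minimizers}\label{counter}
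Let $S=S'=\{\pm1\}$ with uniform a priori measures and $K(\s|\eta)=e^{\s\eta}/(2\cosh1)$. Let $\Phi=\varphi(m)$ be a smooth function of the magnetization. Up to a constant,
\[
J_{\delta_+}=\varphi(m)-m+\tfrac{1+m}2\log(1+m)+\tfrac{1-m}2\log(1-m).
\]
Choose $\varphi$ so that the only global minimizers are $\pm\frac12$, and so that $J_{\delta_+}-\min J_{\delta_+}$ equals $(m+\frac12)^4$ near $-\frac12$ and $(m-\frac12)^2$ near $\frac12$. At a minimizer,
\[
u_\nu(+)-u_\nu(-)=\log\frac{\cosh(1-\varphi'(m))}{\cosh(1+\varphi'(m))},\qquad\varphi'(m)=1-{\rm artanh}\,m .
\]
The two values differ, so (a) of Theorem \ref{general} fails.

Consider the measures $Q_N$ in \eqref{rep}. For the all-plus conditioning, Stirling's formula shows that the well at $-\frac12$ outweighs the well at $\frac12$ by a factor of order $N^{1/4}$. Changing $j$ conditioning spins to $-1$ multiplies the weight of $m$ by the conditional mean of $e^{-2(\s_2+\dots+\s_{j+1})}$ given $m$. This factor is non-increasing in $m$, so it can only favor the left well. Hence $Q_N$ concentrates at $m=-\frac12$ along every sequence approximating $\delta_+$, and $\delta_+$ is good.

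\section{Appendix}

\subsection{Proof of Lemma \ref{zeros}}
(1) Let $f$ be a polynomial of degree $n$, positive on $[-1,1]$, with $n$ simple zeros in $(-\infty,-1)$. We show that $f_t=P_tf$ has the same properties.

The leading coefficient is multiplied by $e^{-n(n+q-2)t}$, and $f_t>0$ on $[-1,1]$ because the heat kernel is positive. As long as the zeros $-b_1(t),\dots,-b_n(t)$ are real and simple, we have
\begin{equation}\label{logder}
\frac{\AA f_t}{f_t}=\partial_t\log f_t=-n(n+q-2)+\sum_j\frac{\dot b_j}{z+b_j}.
\end{equation}
Taking residues gives
\begin{equation}\label{ode}
\dot b_j=(b_j^2-1)\sum_{i\neq j}\frac2{b_j-b_i}+(q-1)b_j .
\end{equation}
Suppose that zeros first collide at time $T$. The common limit of the colliding $b_j$ is larger than $1$, since $f_T>0$ on $[-1,1]$. Consider all $b_j$ with this limit. By \eqref{ode}, the velocity of the largest tends to $+\infty$ and that of the smallest to $-\infty$. Their distance then increases as $t\uparrow T$, a contradiction.

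(2) The right-hand side of \eqref{ode} is increasing in each $b_i$ with $i\neq j$. So the velocities solve a linear system with non-negative off-diagonal coefficients, and they stay positive if they are all positive initially. For $b_j(0)=1+\e^{n+1-j}$ we have $\dot b_j(0)\to4(j-1)+q-1>0$ as $\e\downarrow0$. For such initial data with $\e$ small, \eqref{logder} shows that $\AA f_t/f_t$ is convex and decreasing on $[-1,1]$ for all $t$.

(3) For a finite positive measure $\varrho$ on $[-1,1]$, the $\alpha_1$-density of its image under the semigroup is
\[
\sum_{\ell\geq0}d_\ell\,e^{-\ell(\ell+q-2)t}\varrho[C_\ell]\,C_\ell(z).
\]
Here the $C_\ell$ are the Gegenbauer polynomials, normalized by $\max_{[-1,1]}|C_\ell|=C_\ell(1)=1$, and the dimensions $d_\ell$ grow polynomially. Bernstein's inequality gives $|C_\ell(z)|\leq(1+2|z|)^\ell$ on $\mathbb C$. Hence for $t>0$ the series is an entire function of order zero, and weak convergence of $\varrho$ implies its locally uniform convergence.

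The kernel $k_t$ corresponds to $\varrho=\delta_1$. This is the weak limit of the normalized measures $f\alpha_1$ with $f$ as in (2), when $n\to\infty$ and $\e\to0$ fast enough, because $f$ is then close to $(1+z)^n$. The function $e^{\l z}$ is the uniform limit on $[-1,1]$ of $\prod_{j=1}^n(1+\l z/(n+j/n))$, to which (1) applies for $n>\l$.

By Hurwitz's theorem and positivity on $[-1,1]$, all zeros of $k_t$ and of $P_t(e^{\l z})$ lie in $(-\infty,-1)$. Neither function is constant, since its coefficient with $\ell=1$ is non-zero. Hadamard's theorem gives the product formulas. The properties of $\AA f_t/f_t$ found in (2) pass to the limit $\AA k_t/k_t$. \hfill$\Box$

\subsection{Proof of Proposition \ref{chord}}
We let time vary over $[0,T]$ and put $f(t,z)=P_t(e^{\l z})$, so that $\log f=\L(\l z,\l^2/2)$. The function $f$ and its $\l$-derivative are smooth on $[0,T]\times[-1,1]$. Primes denote $z$-derivatives. Define
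\[
x=\frac{zf'}f,\qquad m=\frac{\partial_\l f}f,\qquad V=\l m-x,\qquad\varpi=\frac{f''}f .
\]
With $a=\l z$, the chain rule gives $x=aG$ and $V=\l^2v$. We must show that $x'>0$ and that $V$ is convex in $x$.

\medskip
(1) \emph{We have $x'>0$, and $\varpi$ is a convex function of $x$.} At $t=0$ this is clear, since $x=\l z$ and $\varpi=\l^2$. For $t>0$ use Lemma \ref{zeros}, and put $r_j=1/(z+b_j)$ and $\Sigma_n=\sum_jr_j^n$. Then $x=z\Sigma_1$ and $\varpi=\Sigma_1^2-\Sigma_2$, so
\begin{align*}
x'&=\sum_jb_jr_j^2>0,&x''&=-2\sum_jb_jr_j^3,\\
\varpi'&=-2(\Sigma_1\Sigma_2-\Sigma_3)\leq0,&\varpi''&=2\Sigma_2^2+4\Sigma_1\Sigma_3-6\Sigma_4 .
\end{align*}
The sequences $b_j$ and $r_j$ are oppositely ordered. Chebyshev's inequality with weights $r_j^2$ gives $-x''\Sigma_2\leq2x'\Sigma_3$. Therefore
\[
\Sigma_2(\varpi''x'-\varpi'x'')\geq x'(\Sigma_2\varpi''+2\Sigma_3\varpi')=2x'\bigl(\Sigma_2^3-3\Sigma_2\Sigma_4+2\Sigma_3^2\bigr).
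\]
The last bracket is non-negative, because $\Sigma_3^2\geq\Sigma_6$ and
\[
\Sigma_2^3-3\Sigma_2\Sigma_4+2\Sigma_6=6\sum_{i<j<l}r_i^2r_j^2r_l^2 .
\]
Thus $d^2\varpi/dx^2=(\varpi''x'-\varpi'x'')/x'^3\geq0$.

\medskip
(2) \emph{A maximum principle.} Let $\psi$ be smooth on $[0,T]\times[-1,1]$, and suppose that
\[
\partial_t\psi\geq(1-z^2)\psi''+d_1\psi'+d_0\psi,\qquad|d_0|\leq C,\qquad d_1(t,1)\leq0\leq d_1(t,-1).
\]
If $\psi(0,\cdot)\geq\delta\geq0$, then $\psi\geq\delta e^{-Ct}$. Indeed, for $\e>0$ the function $\psi-\delta e^{-Ct}+\e e^{(C+1)t}$ is initially positive and satisfies the differential inequality strictly. At a first zero its time derivative would be non-positive. The right-hand side would be non-negative there, also at $z=\pm1$ by the sign condition on $d_1$. So no such zero exists.

\medskip
(3) \emph{Evolution equations.} Put
\[
\EE=\partial_t-(1-z^2)\partial_z^2-d\,\partial_z,\qquad d=2(1-z^2)f'/f-(q-1)z .
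\]
Since $\partial_tf=\AA f$, we have $\EE(g/f)=f^{-1}(\partial_t-\AA)g$ for smooth $g$. Also $(\partial_t-\AA)\partial_\l f=0$ and $(\partial_t-\AA)(zf')=-2f''$. Hence
\[
\EE m=0,\quad m(0,z)=z,\qquad\EE V=2\varpi,\quad V(0,z)=0 .
\]
Differentiating the first equation gives
\[
\partial_tm'=(1-z^2)m'''+(d-2z)m''+d'm' .
\]
By (2), $m'>0$ on $[0,T]\times[-1,1]$.

We may thus use $(t,m)$ as coordinates. Write $D=(m')^{-1}\partial_z$ and $A=(1-z^2)m'^2$. Because $\EE m=0$, in these coordinates $\EE=\partial_t-AD^2$. Applying $D$ twice to $\EE V=2\varpi$, we find for $\omega=D^2V$
\[
\EE\omega=2(DA)D\omega+(D^2A)\,\omega+2D^2\varpi .
\]
Since $D^2x=-\omega$, step (1) gives
\[
D^2\varpi=\frac{d^2\varpi}{dx^2}(Dx)^2+\frac{\varpi'}{x'}D^2x\geq-\frac{\varpi'}{x'}\,\omega .
\]
In the original coordinates this means
\[
\partial_t\omega\geq(1-z^2)\omega''+\Bigl(d+\frac{2A'}{m'^2}\Bigr)\omega'+\Bigl(D^2A-\frac{2\varpi'}{x'}\Bigr)\omega .
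\]
All coefficients are continuous on $[0,T]\times[-1,1]$, and the coefficient of $\omega'$ equals $\mp(q+3)$ at $z=\pm1$. As $\omega(0,\cdot)=0$, step (2) gives $\omega\geq0$.

So $x=\l m-V$ is a concave, strictly increasing function of $m$. Its inverse $m$ is convex in $x$, and therefore so is $V=\l m-x$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{BT} A. Ben-Tal, M. Teboulle, Hidden convexity in some nonconvex quadratically constrained quadratic programming, Math. Program. 72 (1996).
\bibitem{CSV} G. Csordas, W. Smith, R. S. Varga, Lehmer pairs of zeros, the de Bruijn--Newman constant $\Lambda$, and the Riemann hypothesis, Constr. Approx. 10 (1994).
\bibitem{DG} D. A. Dawson, J. G\"artner, Large deviations from the McKean--Vlasov limit for weakly interacting diffusions, Stochastics 20 (1987), 247--308.
\bibitem{DDMZ} Y. Deng, F. Du, J. Mao, Y. Zhao, Sharp eigenvalue estimates and related rigidity theorems, arXiv:2003.13231.
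\bibitem{EFHR} A. C. D. van Enter, R. Fern\'andez, F. den Hollander, F. Redig, Possible loss and recovery of Gibbsianness during the stochastic evolution of Gibbs measures, Comm. Math. Phys. 226 (2002).
\bibitem{EKOR} A. C. D. van Enter, C. K\"ulske, A. A. Opoku, W. M. Ruszel, Gibbs-non-Gibbs properties for $n$-vector lattice and mean-field models, arXiv:0812.1751.
\bibitem{ER1} A. C. D. van Enter, W. M. Ruszel, Gibbsianness versus non-Gibbsianness of time-evolved planar rotor models, arXiv:0711.3621.
\bibitem{ER2} A. C. D. van Enter, W. M. Ruszel, Loss and recovery of Gibbsianness for XY models in external fields, arXiv:0808.4092.
\bibitem{EK} V. Ermolaev, C. K\"ulske, Low-temperature dynamics of the Curie--Weiss model: periodic orbits, multiple histories, and loss of Gibbsianness, arXiv:1005.0954.
\bibitem{FHM} R. Fern\'andez, F. den Hollander, J. Mart\'inez, Variational description of Gibbs-non-Gibbs dynamical transitions for the Curie--Weiss model, Comm. Math. Phys. 319 (2013).
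\bibitem{HRZ} F. den Hollander, F. Redig, W. van Zuijlen, Gibbs-non-Gibbs dynamical transitions for mean-field interacting Brownian motions, arXiv:1312.3438.
\bibitem{Ka} S. Karlin, \emph{Total Positivity}, Vol. I, Stanford University Press, 1968.
\bibitem{KRZ} R. C. Kraaij, F. Redig, W. B. van Zuijlen, A Hamilton--Jacobi point of view on mean-field Gibbs-non-Gibbs transitions, arXiv:1711.03489.
\bibitem{KLN} C. K\"ulske, A. Le Ny, Spin-flip dynamics of the Curie--Weiss model: loss of Gibbsianness with possibly broken symmetry, Comm. Math. Phys. 271 (2007).
\bibitem{KO} C. K\"ulske, A. A. Opoku, Continuous spin mean-field models: limiting kernels and Gibbs properties of local transforms, arXiv:0806.0802.
\bibitem{N} V. H. Nguyen, Dimensional variance inequalities of Brascamp--Lieb type and a local approach to dimensional Pr\'ekopa's theorem, arXiv:1302.4589.
\bibitem{V} S. R. S. Varadhan, On the behavior of the fundamental solution of the heat equation with variable coefficients, Comm. Pure Appl. Math. 20 (1967).
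\bibitem{XX} C. Xia, C. Xiong, Escobar's conjecture on a sharp lower bound for the first nonzero Steklov eigenvalue, arXiv:1907.07340.
\bibitem{Z} W. van Zuijlen, Large deviations of continuous regular conditional probabilities, arXiv:1605.05192.
\end{thebibliography}
\end{document}
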